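\documentclass[reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Lyapunov exponents without real bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of de Faria and Guarino: the invariant measure of a critical circle map with irrational rotation number has Lyapunov exponent zero, and the Collet--Eckmann condition fails at every critical point. Using arcs of prescribed measure, we write $\log Df$ as a dominated limit of coboundaries. Neither the real bounds nor Pesin theory is needed. The proof works for every circle homeomorphism with irrational rotation number and H\"older continuous derivative, whatever its critical set. It also applies to infinitely renormalizable unimodal maps.
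\end{abstract}

\maketitle

\section{Introduction}

This note concerns the growth of derivatives under a smooth circle homeomorphism whose derivative is allowed to vanish. The main examples are the \emph{critical circle maps}, the orientation-preserving $C^3$ homeomorphisms of $S^1=\R/\Z$ whose critical points are finite in number and non-flat, that is, of power-law type. De Faria and Guarino \cite[Theorem A]{dFG} showed that such a map, if its rotation number is irrational, has Lyapunov exponent zero and no Collet--Eckmann critical point. Our purpose is to prove this by looking at a single iterate of the map, so that the distortion of long compositions never has to be estimated.

We take one classical fact from dynamics \cite[Sections 4.1 and 11.2]{KH}. An orientation-preserving circle homeomorphism $f$ with irrational rotation number has no periodic points and is \emph{uniquely ergodic}: it preserves exactly one Borel probability measure $\mu$, and for every continuous $g:S^1\to\R$ the averages $\frac1n\sum_{j=0}^{n-1}g\circ f^j$ converge uniformly to $\int g\,d\mu$.

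For $0<\alpha\leq1$, we say that $f$ is $C^{1+\alpha}$ if $Df$ exists and is $\alpha$-H\"older continuous. No smoothness is required of $f^{-1}$, and we set $\log0=-\infty$.

\begin{maintheorem}\label{main}
Let $f:S^1\to S^1$ be an orientation-preserving $C^{1+\alpha}$ homeomorphism with irrational rotation number, and let $\mu$ be its invariant probability measure. Then $\log Df\in L^1(\mu)$ and
\begin{equation}\label{zero}
\int_{S^1}\log Df\,d\mu=0.
\end{equation}
Furthermore,
\begin{equation}\label{growth}
\limsup_{n\to\infty}\frac1n\log Df^n(x)\leq0\quad\text{for every }x\in S^1.
\end{equation}
In particular, the Collet--Eckmann condition fails at every critical point of $f$.
\end{maintheorem}

The \emph{Collet--Eckmann condition} at a critical point $c$ asks for constants $C>0$ and $\lambda>1$ with $|Df^n(f(c))|\geq C\lambda^n$ for all $n$. This is incompatible with \eqref{growth} at $x=f(c)$. Critical circle maps satisfy our hypothesis with $\alpha=1$, so Theorem \ref{main} contains the whole of \cite[Theorem A]{dFG}.

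The idea of the proof is the following. Let $J_n(x)$ be the shortest arc that starts at $x$ and has $\mu$-measure $1/n$. The map $f$ sends $J_n(x)$ onto $J_n(f(x))$, and so
\[
\log\frac{|f(J_n(x))|}{|J_n(x)|}=\log|J_n(f(x))|-\log|J_n(x)|,
\]
where $|J|$ is the length of $J$. The right-hand side has integral zero, and the left-hand side tends to $\log Df(x)$ almost everywhere. Fatou's lemma shows that the limit is integrable, and the limit then supplies its own dominating function.

Two other routes to \eqref{zero} are known to us. The two proofs in \cite{dFG} rest on the real bounds of Herman and \'Swi\c{a}tek, together with Koebe's distortion principle, the combinatorics of dynamical partitions and Birkhoff's ergodic theorem; see also \cite[Section 8.3]{book} and \cite[Section 2]{dFGN}. The other route, mentioned in \cite{dFG}, excludes each sign of the exponent by producing a periodic orbit. Integrability and the inequality $\int\log Df\,d\mu\geq0$ are due to Przytycki \cite{P}, and Rivera-Letelier \cite[Appendix A]{RL} gave a shorter proof, written for $C^1$ interval maps. A positive exponent is excluded by the unstable manifold theorem of Pesin theory, which Dobbs \cite{D} proved for $C^{1+\alpha}$ interval maps with possibly flat critical points. The generality of Theorem \ref{main} is thus within reach of that second route, and our contribution is the proof. It uses none of the results in this paragraph, nor Yoccoz's theorem that critical circle maps without periodic points are minimal.

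The ingredients have precedents. For diffeomorphisms, approximating $\log Df$ by coboundaries is a classical device; see Herman \cite{H} and Navas \cite{N}. The arcs $J_n(x)$ are modelled on the arcs between $x$ and its closest returns, whose lengths are a basic tool in \cite{H,Y}. Lemma \ref{calculus} below is a version of a standard inequality near non-flat critical points \cite[Section 2]{dFGN}. Its proof uses an observation familiar from Pesin theory \cite[Section 3]{D}: $Df$ is comparable to $Df(x)$ on an interval whose size is a power of $Df(x)$. Finally, \eqref{growth} is deduced from \eqref{zero} by the usual semicontinuity argument for uniquely ergodic maps; compare \cite{F}.

\begin{remark}
The introduction of \cite{dFG} records the expectation that integrability fails in the presence of flat critical points, such as those in Hall's $C^\infty$ Denjoy counterexample \cite{Hall}. Theorem \ref{main} applies to these maps and shows that it does not fail.
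\end{remark}

\begin{remark}
For critical circle maps the real bounds give further information. For instance, it is shown in \cite{dFG} that $Df^{q_n}$ is uniformly bounded along the closest return times $q_n$. That estimate is not part of the theorem, and we do not recover it.
\end{remark}

\subsection{How the paper is organized}
In \S\ref{sec:lemmas} we prove two elementary lemmas. The integrability of $\log Df$ is obtained in \S\ref{sec:int}, and the proof of Theorem \ref{main} is completed in \S\ref{sec:proof}. In \S\ref{sec:unimodal} we apply the same argument to unimodal maps, and in \S\ref{sec:final} we pose a question.

\section{Two elementary lemmas}\label{sec:lemmas}

Until the end of \S\ref{sec:proof}, $f$ and $\mu$ are as in Theorem \ref{main}.

\subsection{Arcs of prescribed measure}
The measure $\mu$ has no atoms, since the orbit of an atom would consist of infinitely many points of the same positive mass. Hence the function
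\[
m(x,r)=\mu\big([x,x+r]\big)
\]
is continuous on $S^1\times[0,1]$. It is non-decreasing in $r$, with $m(x,0)=0$ and $m(x,1)=1$. For $n\geq2$ we may therefore define $J_n(x)$ as the shortest arc of the form $[x,x+r]$ whose measure is $1/n$.

\begin{lemma}\label{arcs}
The arcs $J_n(x)$ have the following properties.
\begin{enumerate}
\item[(a)] $f(J_n(x))=J_n(f(x))$.
\item[(b)] For each $n$, the function $u_n(x)=\log|J_n(x)|$ is Borel and bounded.
\item[(c)] For $\mu$-almost every $x$, we have $|J_n(x)|\to0$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{arcs}]
The map $f$ takes the arcs starting at $x$ bijectively to the arcs starting at $f(x)$, preserving inclusion and measure. This gives (a). Next, for $0<r<1$,
\begin{equation}\label{level}
|J_n(x)|\leq r\quad\Longleftrightarrow\quad m(x,r)\geq1/n.
\end{equation}
Since $m$ is uniformly continuous, the set of $x$ satisfying these conditions is closed, and it is empty when $r$ is small enough in terms of $n$. As $|J_n(x)|\leq1$, this gives (b). Finally, by \eqref{level}, the convergence in (c) can fail at $x$ only if $m(x,r)=0$ for some $r>0$. Such a point lies in the closure of a component of $S^1\setminus\supp\mu$. There are at most countably many of these closures, and each has measure zero because $\mu$ has no atoms.
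\end{proof}

\subsection{The length of an image}
Fix $L\geq1$ that bounds both $|Df|$ and the $\alpha$-H\"older constant of $Df$, and put $\kappa=\frac12(2L)^{-1/\alpha}$. We keep absolute values in the next lemma for the sake of \S\ref{sec:unimodal}.

\begin{lemma}\label{calculus}
For every closed interval $J$ with $0<|J|\leq1$ and every $x\in J$,
\[
\kappa\,|Df(x)|^{1+1/\alpha}\leq\frac{|f(J)|}{|J|}\leq L.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{calculus}]
The upper bound follows from the mean value theorem. For the lower bound we may assume that $a=|Df(x)|>0$. Put $s=\big(a/(2L)\big)^{1/\alpha}<1$, and choose an interval $J'\subset J$ that contains $x$ and has length $s|J|\leq s$. On $J'$ we have $|Df|\geq a-Ls^\alpha=a/2$. Therefore
\[
|f(J)|\geq|f(J')|\geq\frac a2\,s\,|J|=\kappa\,a^{1+1/\alpha}|J|.\qedhere
\]
\end{proof}

\section{The integrability of $\log Df$}\label{sec:int}

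Consider the functions
\[
\psi(x)=\log|Df(x)|\qquad\text{and}\qquad\psi_n(x)=\log\frac{|f(J_n(x))|}{|J_n(x)|}.
\]
By parts (a) and (b) of Lemma \ref{arcs}, $\psi_n=u_n\circ f-u_n$ with $u_n$ bounded. Since $\mu$ is invariant,
\begin{equation}\label{cob}
\int\psi_n\,d\mu=0\quad\text{for all }n.
\end{equation}
The ratio $|f(J)|/|J|$ lies between the minimum and the maximum of $|Df|$ on $J$. Hence $\psi_n\leq\log L$, and part (c) of Lemma \ref{arcs} and the continuity of $Df$ give
\begin{equation}\label{conv}
\psi_n(x)\to\psi(x)\ \text{ in }[-\infty,\log L]\quad\text{for $\mu$-almost every }x.
\end{equation}

\begin{prop}\label{int}
The function $\psi$ belongs to $L^1(\mu)$, and $\int\psi\,d\mu\geq0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{int}]
Apply Fatou's lemma to the non-negative functions $\log L-\psi_n$. By \eqref{cob} and \eqref{conv},
\[
\int(\log L-\psi)\,d\mu\leq\liminf_{n\to\infty}\int(\log L-\psi_n)\,d\mu=\log L.
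\]
Since $\log L-\psi\geq0$, both assertions follow.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Taking logarithms in Lemma \ref{calculus}, we get
\[
\log\kappa+\Big(1+\frac1\alpha\Big)\psi\;\leq\;\psi_n\;\leq\;\log L.
\]
These bounds do not depend on $n$, and they are integrable by Proposition \ref{int}. The dominated convergence theorem, with \eqref{cob} and \eqref{conv}, now yields
\[
\int\psi\,d\mu=\lim_{n\to\infty}\int\psi_n\,d\mu=0,
\]
which is \eqref{zero}.

For $\varepsilon>0$ the function $g_\varepsilon=\log(|Df|+\varepsilon)$ is continuous, and $\psi\leq g_\varepsilon$. By the chain rule and unique ergodicity, every $x$ satisfies
\[
\limsup_{n\to\infty}\frac1n\log|Df^n(x)|\leq\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}g_\varepsilon\big(f^j(x)\big)=\int g_\varepsilon\,d\mu.
\]
As $\varepsilon\downarrow0$, the last integral decreases to $\int\psi\,d\mu=0$ by monotone convergence. This proves \eqref{growth}, and with it the theorem.
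\end{proof}

\section{Analogous results for unimodal maps}\label{sec:unimodal}

The same argument gives the unimodal counterpart of Theorem \ref{main}, which is \cite[Theorem B]{dFG}. As noted there, the case of negative Schwarzian derivative and a non-degenerate critical point is due to Keller \cite{K}.

Let $f:[0,1]\to[0,1]$ be an infinitely renormalizable $C^3$ unimodal map with non-flat critical point $c$, and let $\Lambda$ be the closure of the orbit of $c$. We need only the standard description of $f|_\Lambda$ as an adding machine \cite[Section III.4]{dMvS}, in the following form. The map $f|_\Lambda$ is uniquely ergodic, and its invariant measure $\mu$ has no atoms. For each $n$ there are $q_n\geq2^n$ closed intervals $\Delta_{j,n}$, indexed by $j\in\Z/q_n\Z$, with pairwise disjoint interiors, such that
\[
f(\Delta_{j,n})\subset\Delta_{j+1,n}\qquad\text{and}\qquad\mu(\Delta_{j,n})=1/q_n.
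\]

\begin{maintheorem}\label{unimodal}
For $f$ and $\mu$ as above, $\log|Df|\in L^1(\mu)$ and $\int\log|Df|\,d\mu=0$. The Collet--Eckmann condition fails at $c$.
\end{maintheorem}

\begin{proof}[Proof of Theorem \ref{unimodal}]
We first shrink the intervals so that each is mapped onto the next. Put
\[
K_{j,n}=\bigcap_{k\geq0}f^k(\Delta_{j-k,n})\subset\Delta_{j,n}.
\]
This is a decreasing intersection of compact intervals, each of measure at least $1/q_n$ by invariance. Hence $K_{j,n}$ is an interval of measure $1/q_n$, and it has positive length because $\mu$ has no atoms. By compactness, $f(K_{j,n})=K_{j+1,n}$.

For each $n$, almost every $x$ lies in exactly one $K_{j,n}$, which we call $J_n(x)$. Property (a) of Lemma \ref{arcs} then holds almost everywhere. Property (b) holds because $u_n$ is a step function. Property (c) follows from
\[
\int\sum_n|J_n(x)|\,d\mu(x)=\sum_n\frac1{q_n}\sum_j|K_{j,n}|\leq\sum_n\frac1{q_n}<\infty.
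\]
Lemma \ref{calculus} holds for $f$ with the same proof. The arguments of \S\ref{sec:int} and \S\ref{sec:proof} therefore apply without change, the last one at the point $x=f(c)\in\Lambda$.
\end{proof}

\section{Further questions}\label{sec:final}

The H\"older continuity of $Df$ was used only for the lower bound in Lemma \ref{calculus}. In particular, Proposition \ref{int} holds for every orientation-preserving $C^1$ circle homeomorphism with irrational rotation number. We do not know whether the rest of Theorem \ref{main} does.

\begin{question}
Can a $C^1$ circle homeomorphism with irrational rotation number satisfy $\int\log Df\,d\mu>0$?
\end{question}

\end{document}
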